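\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the persistence times of the three-dimensional Navier--Stokes equations in Sobolev--Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Hudson and Tian proved that periodic solutions of the three-dimensional Navier--Stokes equations persist in time-varying analytic Gevrey classes for the times known in the underlying Sobolev spaces $H^s$, $s>\frac12$, $s\ne\frac52$. We give a short, self-contained proof. One estimate of the nonlinear term, valid for all $s>\frac12$, and a linear Gronwall argument reduce every case to bounding an explicit lattice sum. The proof removes the case distinctions in the original statements, and it gives a gain in analyticity radius equal to the square root of the guaranteed existence time.
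\end{abstract}

\section{Introduction}

We consider the incompressible Navier--Stokes equations (NSE)
\begin{equation}\label{nse}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u^0,
\end{equation}
for a mean-zero, periodic velocity field $u$ on the box $\Omega=[0,L]^3$. Here $p$ is the pressure and $\nu>0$ is the viscosity.

For data in $H^s$, Robinson, Sadowski and Silva \cite{RSS} obtained the existence times
\begin{equation}\label{sobolev}
T\gtrsim
\begin{cases}
\|u^0\|_{H^s}^{-\frac4{2s-1}}, & \frac12<s<\frac52,\ s\ne\frac32,\\[4pt]
\|u^0\|_{L^2}^{\frac5{2s}-1}\,\|u^0\|_{H^s}^{-\frac5{2s}}, & s>\frac52 .
\end{cases}
\end{equation}
The first exponent is the one dictated by scaling. It was extended to $s=\frac32$ in \cite{CZ,CM,MORRVZ}.

Foias and Temam \cite{FT} showed that for $s=1$ the Gevrey norm $\|e^{\beta tA^{1/2}}u(t)\|_{H^s}$, where $A$ is the Stokes operator, stays finite for a comparable time. Finiteness of this norm means that $u(t)$ is analytic with radius at least $\beta t$. The range $s<\frac32$ was later treated by semigroup methods \cite{BS}, and sharper estimates of the radius as $t\to0$, in the whole space, can be found in \cite{HS,LZ}.

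Biswas, Hudson and Tian \cite{BHT} reached the times \eqref{sobolev} in Gevrey norms for $s\ge\frac32$, $s\neq\frac52$. Their proof works with the velocity when $s>\frac52$ and with the vorticity when $\frac32\le s<\frac52$. Each range has its own commutator estimates and its own nonlinear, non-autonomous comparison equation. The value $s=\frac32$ and the case of analytic initial data are argued separately. We are not aware of a later proof.

Our purpose is to derive all of these existence times from one argument. Its features, and their sources, are as follows.
\begin{enumerate}
\item We use the weighted energy method of \cite{FT}, and we let the radius grow at a rate $N$ chosen from the data, an idea of Doering and Titi \cite{DT}. The same $N$ serves as the frequency scale in the estimate of the nonlinear term. On the interval $[0,N^{-2}]$ that term is then absorbed outright, and the remaining differential inequality is linear.

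\item There is a single nonlinear estimate, Lemma \ref{lem:main}. The cancellation behind it is classical. It is used with Sobolev weights in \cite{RSS,CM} and with exponential weights in \cite{LO,KV,BHT}. We obtain it by the standard symmetrization over Fourier triads, and then compare the logarithms of the weights, which requires no cases in $s$. The lemma ends with a weighted Cauchy--Schwarz inequality containing free parameters. Cortissoz and Montero \cite{CM} use this device for Sobolev norms and trace it to Hardy's proof of Carlson's inequality.

\item The thresholds $s=\frac12,\frac32,\frac52$ appear only as convergence conditions for a lattice sum. We need no vorticity equation, product theorem, interpolation inequality or comparison equation. The Sobolev bounds \eqref{sobolev} are not assumed; they are a special case of the result.
\end{enumerate}

\section{Main results}

After rescaling we may take $\nu=1$ and $L=2\pi$. The symbols $c_s$ and $C_s$ denote positive constants that depend only on $s$ and may change from line to line.

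\subsection{Functional analytic framework}

All frequencies range over $\mathbb Z^3\setminus\{0\}$. Let $H$ be the space of real, square integrable fields $u=\sum_k\hat u_ke^{ik\cdot x}$ with $k\cdot\hat u_k=0$. We normalize the inner product so that $(u,v)=\sum_k\hat u_k\cdot\hat v_{-k}$, the dot product being bilinear. For $s,\alpha\ge0$ put
\[
\|u\|_{s,\alpha}^2=\sum_k|k|^{2s}e^{2\alpha|k|}|\hat u_k|^2,\qquad \|u\|_s=\|u\|_{s,0},\qquad Gv(s,\alpha)=\{u\in H:\|u\|_{s,\alpha}<\infty\}.
\]
Thus $Gv(s,0)=\dot H^s$. The analyticity radius $\lambda_{\max}(u)$ is the supremum of those $\alpha$ for which $u\in Gv(s,\alpha)$.

\subsection{The functional differential equation}

Let $\Pi$ be the Leray projection, $A=-\Pi\Delta$ and $B(u,u)=\Pi[(u\cdot\nabla)u]$. On $H$, the operator $A^{1/2}$ is the multiplier $|k|$. The NSE read
\begin{equation}\label{fde}
\frac{du}{dt}+Au+B(u,u)=0,\qquad u(0)=u^0 .
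\end{equation}
We let $u$ be any weakly continuous Leray--Hopf solution of \eqref{fde}. Given $s>\frac12$ and $\beta_0,\beta\ge0$, set
\[
T^*=\sup\Big\{T\ge0:\ \sup_{0\le t\le T}\|u(t)\|_{s,\beta_0+\beta t}<\infty\Big\}.
\]
On $[0,T^*)$, $u$ is the unique strong solution (see Section \ref{sec:prelim}), so $T^*$ does not depend on the choice of $u$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $s>\frac12$, $\beta_0\ge0$, $0\le\beta\le\frac12$ and $0\ne u^0\in Gv(s,\beta_0)$.
\begin{enumerate}
\item[(i)] If $\|u^0\|_{s,\beta_0}\le c_s$, then $\sup_{t\ge0}\|u(t)\|_{s,\beta_0+\beta t}<\infty$.
\item[(ii)] We have $T^*\ge c_s\tau$ in each of the following cases:
\[
\begin{array}{lll}
\text{\rm(a)} & \frac12<s<\frac32, & \tau=\|u^0\|_{s,\beta_0}^{-\frac4{2s-1}};\\[6pt]
\text{\rm(b)} & s>\frac32, & \tau=\|u^0\|_{s,\beta_0}^{-2};\\[6pt]
\text{\rm(c)} & \frac12<s<\frac52\ \text{ and }\ \beta_0=0,\quad & \tau=\|u^0\|_{s}^{-\frac4{2s-1}};\\[6pt]
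\text{\rm(d)} & s>\frac52\ \text{ and }\ \beta_0=0, & \tau=\|u^0\|_{L^2}^{-1}\big(\|u^0\|_s/\|u^0\|_{L^2}\big)^{-\frac5{2s}}.
\end{array}
\]
\item[(iii)] If $T^*<\infty$, then for $0\le t<T^*$,
\[
\|u(t)\|_{s,\beta_0+\beta t}\ge c_s
\begin{cases}
(T^*-t)^{-\frac{2s-1}4}, & \frac12<s<\frac32,\\[2pt]
(T^*-t)^{-\frac12}, & s>\frac32 .
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the three persistence theorems of \cite{BHT}, which we number as in the arXiv version. Parts (i), (ii)(a), (ii)(b) and (iii) make up Theorem 2.1 there. Theorem 2.3 there asserts, for $s>\frac52$, that $T^*>\tilde Z$ or $T^*>\min\{\tilde Z,\tilde Z^{2/5}\}$, according to the size of the data relative to $\beta$, where
\[
\tilde Z=c_s\min\{1,\|u^0\|_{L^2}^{-1}\}\big(\|u^0\|_s/\|u^0\|_{L^2}\big)^{-\frac5{2s}}.
\]
Theorem 2.4 there asserts, for $\frac32\le s<\frac52$, that $T^*>\mathcal N$ or $T^*>\min\{\mathcal N,\mathcal N^{1/2}\}$, where $\mathcal N=c_s\|u^0\|_s^{-4/(2s-1)}$. After halving $c_s$, cases (d) and (c) give $T^*>\tilde Z$ and $T^*>\mathcal N$ for all data, and hence both alternatives in each theorem.
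\end{remark}

The proof also bounds the norm, with a radius that grows faster when the data are large.

\begin{corollary}\label{cor:radius}
In each of the cases {\rm(a)--(d)}, with $T=c_s\tau$,
\[
\|u(t)\|_{s,\,\beta_0+t/\sqrt T}\le C_s\|u^0\|_{s,\beta_0}\qquad(0\le t\le T).
\]
In particular, $\lambda_{\max}(u(T))\ge\beta_0+\sqrt T$.
\end{corollary}

In case (a) this is the lower bound for the radius found in \cite[Theorem 2.2]{BHT}. An estimate of this kind for $s>\frac32$ is asked for in \cite[Remark 2.2]{BHT}.

Section \ref{sec:prelim} recalls two classical facts and estimates a lattice sum. Section \ref{sec:velocity} states the nonlinear estimate and deduces the results from it. The estimate itself is proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We use the following two facts; see \cite{CF,RRS}. Let $P_n$ be the projection onto the frequencies $|k|\le n$.

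\begin{itemize}
\item \emph{Galerkin approximation.} For $u^0\in H$, the system
\[
\frac{du_n}{dt}+Au_n+P_nB(u_n,u_n)=0,\qquad u_n(0)=P_nu^0,
\]
has a global solution in $P_nH$. A subsequence converges to a Leray--Hopf solution, weakly in $H$ at every $t\ge0$.
\item \emph{The Prodi--Serrin theorem.} A Leray--Hopf solution in $L^\infty(0,T;L^q)$, $q>3$, is smooth on $(0,T]$ and satisfies the energy equality on $[0,T]$. On $[0,T]$ it agrees with every Leray--Hopf solution that has the same initial value.
\end{itemize}
The second fact applies to solutions bounded in $\dot H^s$, $s>\frac12$, since this space embeds in $L^q$ for some $q>3$.

\begin{lemma}\label{lem:sum}
If $0<a+3<b$, then $\sum_p|p|^a(R+|p|)^{-b}\le C_{a,b}R^{a+3-b}$ for all $R>0$.
\end{lemma}

\begin{proof}
On the unit cube centered at $p\ne0$, $|x|$ is comparable to $|p|$. So the sum is at most a constant times $\int_{\mathbb R^3}|x|^a(R+|x|)^{-b}\,dx$. This integral converges, and we substitute $x=Ry$.
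\end{proof}

\section{Estimates on the velocity equation}\label{sec:velocity}

Let $s>\frac12$. We use two parameters, $N>0$ and $K\ge0$; the second will be zero except in case (d). For $\alpha\ge0$, let $M$ be the Fourier multiplier with symbol
\[
m_k=(K+|k|)^se^{\alpha|k|}.
\]
For a trigonometric polynomial $u\in H$ and for $\rho>0$, put
\[
X=\|Mu\|_{L^2},\qquad Y=\|(N+A^{1/2})Mu\|_{L^2},\qquad
S(\rho)^2=\sum_p\frac{\min\{1,\rho|p|\}^2}{(N+|p|)^2(K+|p|)^{2s}} .
\]
The sum converges because $s>\frac12$, and it is nondecreasing in $\rho$.

\begin{lemma}\label{lem:main}
With $C_0=2^{s+2}(s+1)$, every trigonometric polynomial $u\in H$ satisfies
\[
|(B(u,u),M^2u)|\le C_0\,S(\alpha+1/N)\,XY^2 .
\]
\end{lemma}

\subsection{Existence time for $\|u\|_{s,\beta_0+Nt}$}

From now on, write
\[
X_0=\|(K+A^{1/2})^se^{\beta_0A^{1/2}}u^0\|_{L^2},\qquad S=S(\beta_0+2/N).
\]

\begin{proposition}\label{prop:main}
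Let $0\ne u^0\in Gv(s,\beta_0)$, and suppose that
\begin{equation}\label{small}
24\,C_0\,SX_0\le1 .
\end{equation}
Then $\|u(t)\|_{s,\beta_0+Nt}\le eX_0$ for $0\le t\le N^{-2}$. If $N=\frac12$, this holds for all $t\ge0$.
\end{proposition}

\begin{proof}
Put $\gamma=N^2$ if $N\ne\frac12$, and $\gamma=0$ if $N=\frac12$. The interval in question is $I=\{t\ge0:\gamma t\le1\}$. Take $\alpha=\beta_0+Nt$, and form $X$ and $Y$ with the Galerkin solution $u_n$. Then $X(0)\le X_0$, and
\begin{equation}\label{energy}
\frac12\frac d{dt}X^2=\sum_k\big(N|k|-|k|^2\big)m_k^2|\hat u_{n,k}|^2-(B(u_n,u_n),M^2u_n).
\end{equation}
For $r\ge1$ and $t\in I$ we have
\[
Nr-r^2\le\gamma-\tfrac18(N+r)^2\qquad\text{and}\qquad S(\alpha+1/N)\le S .
\]
If $N\ne\frac12$, these follow from $Nr-r^2=N^2-\frac14(N+r)^2-\frac34(N-r)^2$ and from $Nt\le1/N$. If $N=\frac12$, the first follows from $Nr-r^2\le-\frac12r^2$ and $N+r\le2r$, and the second holds because every numerator in $S^2$ equals $1$. Lemma \ref{lem:main} therefore gives
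\[
\frac12\frac d{dt}X^2\le\gamma X^2-\Big(\frac18-C_0SX\Big)Y^2\qquad\text{on } I.
\]
As long as $X\le3X_0$, the bracket is nonnegative by \eqref{small}, and so $X\le e^{\gamma t}X_0\le eX_0<3X_0$. By continuity, $X\le eX_0$ on all of $I$.

Since $\|u_n\|_{s,\alpha}\le X$, Fatou's lemma passes the bound to the Galerkin limit. That limit is bounded in $\dot H^s$ on $I$, so it equals $u$ there by the Prodi--Serrin theorem.
\end{proof}

\subsection{Existence time for $\|u\|_{s,\beta_0+\beta t}$ when $0\le\beta\le\frac12$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:radius}}]
(i) Take $K=0$ and $N=\frac12$. Then $X_0=\|u^0\|_{s,\beta_0}$ and $S^2\le\sum_p|p|^{-2-2s}<\infty$, so \eqref{small} holds for small data. Apply Proposition \ref{prop:main}.

(ii) In cases (a)--(c) take $K=0$. In case (d) take $K=(\|u^0\|_s/\|u^0\|_{L^2})^{1/s}$, so that
\[
X_0\le2^{s+1}\|u^0\|_s=2^{s+1}K^s\|u^0\|_{L^2},\qquad \tau^{-1}=K^{5/2}\|u^0\|_{L^2}.
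\]
The minimum in the definition of $S$ is at most $1$. When $\beta_0=0$, it equals $\min\{1,2|p|/N\}$, which is at most $3|p|/(N+|p|)$. Hence Lemma \ref{lem:sum} gives, for every $N>0$,
\[
\begin{array}{lll}
\text{(a)} & S^2\le\sum_p|p|^{-2s}(N+|p|)^{-2}\le C_sN^{1-2s}, & \frac12<s<\frac32;\\[6pt]
\text{(b)} & S^2\le N^{-2}\sum_p|p|^{-2s}\le C_sN^{-2}, & s>\frac32;\\[6pt]
\text{(c)} & S^2\le9\sum_p|p|^{2-2s}(N+|p|)^{-4}\le C_sN^{1-2s}, & \frac12<s<\frac52;\\[6pt]
\text{(d)} & S^2\le9N^{-4}\sum_p|p|^2(K+|p|)^{-2s}\le C_sN^{-4}K^{5-2s},\quad & s>\frac52 .
\end{array}
\]
In every case this says that
\[
SX_0\le C_s(N^2\tau)^{-\theta},
\]
with $\theta=\frac{2s-1}4,\ \frac12,\ \frac{2s-1}4,\ 1$ respectively. So, for a suitable $c_s$, condition \eqref{small} holds whenever
\[
N\ge N_0:=(c_s\tau)^{-1/2}.
\]
Apply Proposition \ref{prop:main} with $N=\max\{N_0,\frac12\}$, and note that $N\ge\beta$. If $N=\frac12$, then $T^*=\infty$. Otherwise $T^*\ge N_0^{-2}=c_s\tau$. Applying the proposition with $N=N_0$ instead gives Corollary \ref{cor:radius}.

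(iii) For $t<T^*$ the energy equality holds on $[0,t]$, so $u(t+\cdot)$ is a Leray--Hopf solution. Its initial value lies in $Gv(s,\beta_0+\beta t)$, and is nonzero because $T^*<\infty$. The constants in (a) and (b) do not depend on $\beta_0$. Hence $T^*-t\ge c_s\|u(t)\|_{s,\beta_0+\beta t}^{-4/(2s-1)}$ in case (a), and $T^*-t\ge c_s\|u(t)\|_{s,\beta_0+\beta t}^{-2}$ in case (b).
\end{proof}

\begin{remark}
The explicit inequality in \cite[Theorem 2.2]{BHT} also follows from Lemma \ref{lem:main}. Let $\frac12<s<\frac32$, $K=0$ and $\alpha=\beta_0+\beta t$ with any $\beta>0$. By the bound (a), the nonlinear term is at most $C_sN^{\frac12-s}X(N^2X^2+\|A^{1/2}Mu_n\|_{L^2}^2)$ for every $N>0$. At each time choose $N$ so that $C_sN^{\frac12-s}X=\frac12$. The identity \eqref{energy}, with $\beta|k|\le\frac12(\beta^2+|k|^2)$ in place of $N|k|$, then gives
\[
X'\le\tfrac12\beta^2X+C_sX^{1+\sigma},\qquad \sigma=\tfrac4{2s-1}.
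\]
This is a linear inequality for $X^{-\sigma}$. Integrating it and passing to the limit as before, we get
\[
\|u(t)\|_{s,\beta_0+\beta t}\le e^{\beta^2t/2}X_0\Big(1-\frac{2C_s}{\beta^2}X_0^\sigma\big(e^{\sigma\beta^2t/2}-1\big)\Big)^{-1/\sigma}
\]
as long as the bracket is positive.
\end{remark}

\section{Appendix}\label{sec:app}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:main}}]
Put $\rho=\alpha+1/N$. Since $M^2u\in H$,
\[
b:=(B(u,u),M^2u)=i\sum_{j+k+l=0}(j\cdot\hat u_l)(\hat u_j\cdot\hat u_k)\,m_k^2 .
\]
Incompressibility gives $j\cdot\hat u_l=-k\cdot\hat u_l$, so the product $(j\cdot\hat u_l)(\hat u_j\cdot\hat u_k)$ changes sign when $j$ and $k$ are exchanged. We pair each term with its exchanged term. Those with $|j|=|k|$ cancel, and
\begin{equation}\label{sym}
|b|\le\sum_{\substack{j+k+l=0\\ |j|<|k|}}\mu\,m_k^2\,|\hat u_j||\hat u_k||\hat u_l|,\qquad \mu=|j|\Big(1-\frac{m_j^2}{m_k^2}\Big).
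\end{equation}

Fix a term of this sum. Clearly $\mu\le|j|<|k|$. Also, since $1-x\le-\log x$ and $|k|-|j|\le|l|$,
\[
\mu\le2|j|\log\frac{m_k}{m_j}=2|j|\int_{|j|}^{|k|}\Big(\frac s{K+r}+\alpha\Big)dr\le2(s+\alpha|j|)\,|l| .
\]
Rename the two vectors $j,l$ as $p,q$, in such a way that $|p|\le|q|$. Whether $p=j$ or $p=l$, one of the two bounds on $\mu$ gives
\[
\mu\le(2s+2)(1+\alpha|k|)|p|\le(2s+2)\,\rho|p|\,(N+|k|).
\]
Combine this with $\mu\le|k|$, and use $|k|\le|p|+|q|\le2|q|$ to estimate $m_k$. We obtain
\[
\mu\le(2s+2)\min\{1,\rho|p|\}(N+|k|),\qquad m_k\le2^se^{\alpha|p|}m_q .
\]

Insert these two bounds in \eqref{sym}, applying the second to one of the two factors $m_k$. Each triple $(p,q,k)$ arises from at most two terms, so
\[
|b|\le C_0\sum_p\min\{1,\rho|p|\}\,e^{\alpha|p|}|\hat u_p|\sum_{q+k=-p}m_q|\hat u_q|\cdot(N+|k|)m_k|\hat u_k| .
\]
By the Cauchy--Schwarz inequality, the inner sum is at most $XY$ for each $p$. By the same inequality,
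\[
\sum_p\min\{1,\rho|p|\}\,e^{\alpha|p|}|\hat u_p|=\sum_p\frac{\min\{1,\rho|p|\}}{(N+|p|)(K+|p|)^s}\cdot(N+|p|)m_p|\hat u_p|\le S(\rho)\,Y .
\]
Hence $|b|\le C_0S(\rho)XY^2$.
\end{proof}

\end{document}
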